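# The Slope Function of Pulsating Strings on $AdS_5\times S^5$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the operators dual to an R-charged string pulsating on $AdS_5$, to all orders in $1/J$ and in the coupling, using the nested asymptotic Bethe ansatz. Each order of the anomalous dimension is shown to be a polynomial in the oscillator number. We sum the linear term in terms of Bessel functions, and do the same for all local conserved charges. The result exists at every coupling and for every $J\ge4$. It connects the known one-loop anomalous dimension to the known energies of short strings.

## 1 Introduction

Pulsating strings [1] test the AdS/CFT correspondence with states whose excitation is not measured by a spin. After the analysis of strings pulsating on $S^5$ in [2], Smedbäck [3] considered a string which winds $m$ times, pulsates on $AdS_5$ and carries angular momentum $J$ on $S^5$. For the dual operators $\mathrm{Tr}(D\bar D)^BZ^J$ he found, on both sides of the duality,
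$$\gamma=\frac{\lambda m^2B}{J^2}\Big(1+\frac BJ\Big).\tag{1.1}$$
This holds at one loop and at leading order for large $B$ and $J$.

The Bethe equations have since been extended to all loops [4, 5]. Their thermodynamic limit reproduces the classical string spectrum [6], and their first finite-size correction is governed by the string fluctuation frequencies [7]. The one-loop energy of the pulsating string with $J=0$ was computed in [8]. At finite charges, the quantum spectral curve gives individual states numerically [9, 10] and, recently, in a systematic strong coupling expansion [11].

An analytic interpolation in the coupling is known for the folded string. Basso [12] found the term linear in the spin of the $sl(2)$ anomalous dimension, the slope function. It was derived from the Bethe equations in [13, 14] and from the quantum spectral curve in [15]. Expansions of the slope for other strings were studied in [16]. Pulsating operators have as many auxiliary Bethe roots as magnons, up to a factor, and we know of no such formula for them.

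In this paper we derive one. Set $n=J-2$, $z=m\sqrt\lambda$ and $I_\nu=I_\nu(z)$. At fixed $z/J$ the asymptotic Bethe ansatz will be shown to give
$$\gamma=2B\sum_{k\ge0}\frac{P_k(B)}{J^k},\qquad P_k\ \text{a polynomial of degree}\le k,\tag{1.2}$$
for every integer $B\geq1$. Equation (1.1) accounts for the highest coefficients at one loop. The slope $\sum_k P_k(0)J^{-k}$ is the asymptotic series of
$$\boxed{\ \Gamma=z\,\frac{\sum_{j,k\ge0}I_{n+1+j+k}\,f_jf_k}{\sum_{j,k\ge0}(n+j+k)\,I_{n+j+k}\,f_jf_k}\ }\tag{1.3}$$
where $f_0=1$ and
$$f_k=(-1)^{k-1}\,\frac{c_{-1}-c_1}{c_0c_1}\,c_k\quad(k\ge1),\qquad c_k=\sum_{j\ge0}I_{n+k+j}\,f_j .\tag{1.4}$$
Keeping only $f_0$ would give Basso's function. We borrow from [13, 14] the idea of continuing the number of roots to zero, where the dressing phase drops out. The new ingredient is the auxiliary roots, which survive this limit and produce (1.4).

We establish (1.2) in section 2 and derive the slope in section 3. Section 4 treats (1.4) at finite $J$. The comparison with string theory is made in section 5, the higher charges are given in section 6, and section 7 contains our conclusions.

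## 2 Gauge Side

The classical string has no Lorentz spin, so we take the operator to be a Lorentz singlet. It has $B$ magnons of mode number $m$ and $B$ of mode number $-m$, and dimension $\Delta=J+2B+\gamma$. Its supermultiplet has a scalar primary of dimension $\Delta-4$ in the representation $[0,J-4,0]$.

Let $g=\sqrt\lambda/4\pi$, $\hbar=1/g$ and $v=u/g=x+1/x$, and write $\psi^\pm(v)=\psi(v\pm i\hbar/2)$. We keep fixed the point $x_0>1$ defined by
$$x_0-1/x_0=2J/z,\qquad v_0=x_0+1/x_0 .$$
In this section and the next, all quantities are formal power series in $\hbar\propto1/J$.

In the $sl(2)$ grading, with equal roots on the two wings, the momentum-carrying equations of [4] are
$$\Big(\frac{x_k^+}{x_k^-}\Big)^J=\Big(\frac{Y(x_k^+)}{Y(x_k^-)}\Big)^2\prod_{j\ne k}^{2B}\frac{v_k-v_j-i\hbar}{v_k-v_j+i\hbar}\,e^{i\vartheta(v_k,v_j)} .\tag{2.1}$$
Here $Y(x)=\prod(x-x_{3,j})\prod(1-1/xx_{1,j})$ collects the fermionic roots. The phase $\vartheta$ includes the dressing phase. It is $O(\hbar)$, vanishes at equal arguments and is odd under reflection of both arguments. Each of its orders is analytic for arguments near $\pm v_0$. Nothing else about $\vartheta$ will be used.

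The roots $v_k$ are the zeros of $q\bar q$, where $q$ is monic of degree $B$ and $\bar q(v)=(-1)^Bq(-v)$. Let $R_\pm(x)=\prod_{k=1}^{2B}(x-x_k^\pm)$, and let $W(v)$ collect the bosonic auxiliary roots. By the fermionic and bosonic dualities [4, 7], the auxiliary equations may be replaced by
$$R_-W^--R_+W^+=i\hbar\,c\,X(x)Y(x),\tag{2.2}$$
$$\bar W^+W^--\bar W^-W^+\propto X(x)X(1/x).\tag{2.3}$$
The first says that the fermionic equations hold at the zeros of $Y$, and defines the dual roots, which are the zeros of $X$. The second implies the bosonic equations of the dual grading.

We take $W$ monic of degree $B$, $\bar W(v)=(-1)^BW(-v)$, and $X$ even and monic of degree $2B-2$. Then $Y=x^{B+1}+\dots$ ends at $x^{1-B}$. The large $x$ limit of (2.2), with $\gamma=2ig\sum_k(1/x_k^+-1/x_k^-)$, gives $c=B+\gamma/2$.

The mirror pair $\bar W$, $\bar Y(x)=(-1)^{B+1}Y(-x)$ solves (2.2) with the same $X$. So does any linear combination of the two pairs. The difference has $(K_1,K_2,K_3)=(B-2,B-1,B)$, which are the excitation numbers of the singlet. (For $B=1$ this is the $sl(2)$ state of twist $J-2$ and spin 2.) Evaluating (2.2) at $x_k^\pm$ shows that $Y(x_k^+)/Y(x_k^-)$ is the same for all combinations. We can therefore use in (2.1) a combination with no zeros near $x_0$.

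Equation (2.1) then says that $\Phi q^{++}+q^{--}$ vanishes at the zeros of $q$, where
$$\Phi=\Big(\frac{x^+}{x^-}\Big)^J\Big(\frac{Y^-}{Y^+}\Big)^2\,\frac{\bar q^{++}}{\bar q^{--}}\;e^{-i\sum_j\vartheta(v,v_j)} .\tag{2.4}$$
The leading term is $\Phi_0=\exp[i\hbar J/(x-1/x)]$, and $\Phi_0-1$ has a simple zero at $v_0$.

The pulsating solution starts at $\hbar=0$ from
$$q=\bar W=(v-v_0)^B,\qquad X=(x^2-x_0^2)^{B-1},\qquad Y=(x+x_0)^{B+1}\Big(1+\frac1{xx_0}\Big)^{B-1}.\tag{2.5}$$
This satisfies (2.3) at leading order. It also satisfies (2.2), because
$$\frac{x_0^2}{x_0^2-1}\,\frac{2x}{x^2-x_0^2}-\frac1{v+v_0}=\frac{x_0^2+1}{x_0^2-1}\,\frac{x}{(x-x_0)(x+1/x_0)} .\tag{2.6}$$

We first show that (2.5) extends to all orders for each integer $B\ge1$. Take the coefficients of $q$ and $\bar W$ as unknowns, with $\bar W(v_0)$ prescribed. The left side $E$ of (2.2) has $B-1$ zeros near $x_0$. Let $\chi$ be the monic polynomial with these zeros, put $X\propto\chi(x)\chi(-x)$, and define $Y$ by (2.2). Two conditions remain.

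- The polynomial $q$ must divide $\Phi q^{++}+q^{--}$ near $v_0$. At leading order this reads $(\Phi_0-1)q'\equiv0$ mod $q$. Its linearization sends $\delta q=(v-v_0)^j$ to $(j-B)\Phi_0'(v_0)(v-v_0)^j+\dots$ for $0\le j<B$.
- The polynomial $\chi$ must divide the left side of (2.3) near $x_0$. At fixed $q$, the linearization sends $\delta\bar W=(v-v_0)^j$ to a nonzero multiple of $(v-v_0)^{j-1}+\dots$ for $1\le j<B$.

The Jacobian is triangular and invertible, so there is a unique power series solution. Equation (2.3) follows by parity and degree. If $\bar E$ denotes $E$ with $W\to\bar W$, then $\bar W^+E-W^+\bar E$ is $R_-$ times the left side of (2.3). Hence $\chi(-x)$ also divides $E$, and $Y$ is a Laurent polynomial. The freedom in $\bar W(v_0)$ is just the freedom to mix $\bar W$ with $W$.

To follow the dependence on $B$, multiply $q$, $\bar W$, $X$ and $Y$ in (2.5) by
$$e^{BG(v)},\qquad e^{BH(v)},\qquad e^{A(x)+A(-x)},\qquad e^{C(x)},$$
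respectively. The coefficients of $\hbar^k$ are rational functions vanishing at infinity. $G_k$ and $H_k$ have poles only at $v_0$, $A_k$ only at $x_0$, and $C_k$ only at $-x_0$ and $-1/x_0$. Define
$$D=\frac{\log(q^+/q^-)}{i\hbar B},\qquad r=\frac{\log(R_-/R_+)}{i\hbar B},\qquad d=\frac{\log(W^+/W^-)}{i\hbar B},\qquad \bar d(v)=-d(-v).$$
These are affine in $G$ or $H$ and contain no other $B$. With $\langle\psi\rangle=\mathrm{Res}_{v_0}D\psi\,dv$, $\xi=x(v)$ and $\xi'=d\xi/dv=\xi^2/(\xi^2-1)$, we have
$$r(x)=\Big\langle\frac{\xi'}{x-\xi}+\frac{\xi'}{x+\xi}\Big\rangle,\qquad \frac{\gamma}{2B}=2\langle\xi'\rangle-2=2\Big\langle\frac{\xi'}{\xi^2}\Big\rangle .\tag{2.7}$$
The three equations become
$$\frac{\Phi\,(e^{i\hbar BD^+}-1)+e^{-i\hbar BD^-}-1}{i\hbar B}\quad\text{is regular at }v_0,\tag{2.8}$$
$$\frac{e^{i\hbar Br}-e^{i\hbar Bd}}{i\hbar B}=\Big(1+\frac{\gamma}{2B}\Big)\frac{XY}{R_+W^-},\tag{2.9}$$
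$$\frac{e^{i\hbar B\bar d}-e^{i\hbar Bd}}{i\hbar B}\propto\frac{X(x)X(1/x)}{W^-\bar W^-}.\tag{2.10}$$

Suppose that all coefficients below order $\hbar^k$ are polynomials in $B$. At order $\hbar^k$ we proceed in four steps.

1. Equation (2.8) gives the polar part of $(\Phi_0-1)G_k'$ in terms of lower orders. Since $\Phi_0-1$ has a simple zero, this determines $G_k$ without dividing by any function of $B$.

2. The leading term of (2.9) is (2.6). The polar part at $x_0$ of the logarithm of (2.9) determines $A_k$. The function $H_k$ does not enter, since $d$ and $W$ are regular there.

3. The leading term of (2.10) is $2v_0/(v^2-v_0^2)$. With $H_k=\sum_{j\ge1}h_j(v-v_0)^{-j}$, the polar part of its logarithm at $v_0$ gives
$$(B-j)\,h_j=\frac{j+1}{2v_0}\,h_{j+1}+s_j(B),\tag{2.11}$$
where finitely many known polynomials $s_j$ are nonzero. We solve downwards in $j$. A solution exists at $B=j$, so the right side vanishes there and is divisible by $B-j$. Thus $h_j$ is a polynomial. At $B=j$ the actual value of $h_j$ can be matched to this polynomial by adding a multiple of $\hbar^kW$ to $\bar W$, which leaves lower orders unchanged.

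4. The polar parts of the logarithm of (2.9) at $-x_0$ and $-1/x_0$ determine $C_k$.

In (2.8) and on the left sides of (2.9) and (2.10), each explicit $B$ comes with an $\hbar$. The logarithms of the right sides contain one further factor of $B$. The same induction therefore shows that $G_k,H_k$ have degree at most $k$, and $A_k,C_k$ degree at most $k+1$. With (2.7) this proves (1.2).

At highest degree in $B$, equations (2.9) and (2.10) reduce to $XY\propto R_+W$ and $X(x)X(1/x)\propto W\bar W$. Hence $Y=W=\bar q$ to this accuracy, and the factors $Y$ and $\bar q$ cancel in (2.4). At one loop this leaves the two decoupled $sl(2)$ equations of [3], whose solution is (1.1).

## 3 The Slope

Equations (2.8)–(2.10) hold for all positive integers $B$ and are polynomial in $B$ at each order. They therefore hold at $B=0$. We now set $B=0$ and write $\Gamma$ for the value of $\gamma/2B$.

The last two factors in (2.4) become 1. Since $z\hbar/2=2\pi m$,
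$$\Phi=\frac{w^-}{w^+},\qquad w=e^{zv/2}\,x^{-J}\,Y(x)^2 .$$
Equation (2.8) says that $\Phi D^+-D^-$ is regular. Equivalently, $\langle(\psi\Phi)^--\psi^+\rangle=0$ for all regular $\psi$. This is solved by
$$\langle\psi\rangle=\frac{\oint w\,\psi\,dv}{\oint w\,dv},\tag{3.1}$$
where $\oint$ denotes the expansion around the saddle point $v_0$. Indeed, a shift of the integration variable turns the condition into $\oint(w^+\Phi-w^-)\psi\,dv=0$. By step 1 above, the solution is unique.

It remains to find $Y$. Equation (2.9), its mirror image and (2.10) reduce to
$$r-d=(1+\Gamma)X(x)Y(x),\qquad r-\bar d=-(1+\Gamma)X(x)Y(-x),\qquad \bar d-d\propto X(x)X(1/x).$$
Comparing the difference of the first two with the third gives
$$Y(x)+Y(-x)\propto X(1/x).\tag{3.2}$$
Both $Y(-x)$ and $X(1/x)$ are regular at $x=-x_0$, so the poles of $Y$ at that point cancel. Write
$$Y=xF(x),\qquad F(x)=\sum_{j\ge0}f_jx^{-j},\qquad y(x)=F(-1/x),$$
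with $f_0=1$. At each order $y$ is rational, has poles only at $x_0$, and behaves as $b_0+b_1/x+\dots$ at infinity. Eliminating $X$ with (3.2), we get
$$r(x)-d(v)=K\,F(x)\,[\,y(x)-y(-x)\,]\tag{3.3}$$
for a nonzero constant $K$.

Near $x_0$, the functions $d$, $y(-x)$ and $1/F$ are regular. The polar part of $y$ is thus that of $r/KF$. By (2.7) and (3.1),
$$y(x)=b_0+\tau\oint\frac{d\xi}{2\pi i}\,\frac{\xi^{-n}e^{z(\xi+1/\xi)/2}F(\xi)}{x-\xi}\tag{3.4}$$
for some constant $\tau$. The saddle point expansion of $\oint\xi^{-\nu-1}e^{z(\xi+1/\xi)/2}d\xi/2\pi i$ is the Debye series of $I_\nu$. Expanding (3.4) at $x=0$ and at $x=\infty$ therefore gives, with $c_k$ as in (1.4),
$$f_k=(-1)^{k-1}\tau c_k\quad(k\ge1),\qquad b_0=1+\tau c_0,\qquad b_1=\tau c_{-1}.\tag{3.5}$$

The constant $\tau$ is fixed by the two ends of (3.3). By (2.7), the left side behaves as $(1+\Gamma)/x$ at infinity and as $-(1+\Gamma)x$ at zero. The right side behaves as $2Kb_1/x$ and $-2Kb_0f_1x$. Hence $b_1=f_1b_0$, that is,
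$$\tau=\frac{c_{-1}-c_1}{c_0c_1}.\tag{3.6}$$
This is (1.4). Finally, define
$$M_p=\oint\frac{d\xi}{2\pi i}\,\xi^{-p-1}w=\sum_{j,k\ge0}I_{n+p+j+k}f_jf_k .$$
Equations (2.7) and (3.1) give
$$\Gamma=\frac{2M_1}{M_{-1}-M_1},\tag{3.7}$$
which is (1.3) because $I_{\nu-1}-I_{\nu+1}=2\nu I_\nu/z$.

## 4 Finite Charge and Coupling

We now read (1.3) and (1.4) with the actual Bessel functions. We will show that, for every $z>0$ and integer $n\ge2$, there is a solution $f_j=(-1)^{j-1}a_j$ with
$$2(n+1)/z\ \ge\ a_1\ge a_2\ge\dots\ge0 .\tag{4.1}$$
For any such sequence and any summable $t_j$, the sum $\sum_{j\ge1}f_jt_j$ is $a_1$ times an average of the partial sums of $t_1-t_2+t_3-\cdots$. Since $I_\nu$ decreases with $\nu$, this gives $I_{n+k}\le c_k\le I_{n+k}+a_1I_{n+k+1}$.

We need two further estimates. Let $\delta_\nu=I_\nu-I_{\nu+1}$ and $\rho_\nu=I_\nu/I_{\nu+1}>1$. The recurrence relation and the Turán inequality $\rho_{\nu-1}\le\rho_\nu$ give $2\nu/z\le\rho_\nu-1/\rho_\nu\le2(\rho_\nu-1)$. Hence
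$$\delta_\nu\ge\frac\nu zI_{\nu+1},\qquad \delta_{\nu+1}-\delta_\nu=\frac{2(\nu+1)}zI_{\nu+1}-2\delta_\nu\le\frac2zI_{\nu+1}.$$
The partial sums of $\delta_{\nu+1}-\delta_{\nu+2}+\cdots$ are then at least $-\frac2z\sum_{i\ge1}I_{\nu+2i}$. By the recurrence, this is at least $-I_{\nu+1}/(\nu+2)$. For $\nu=n+k$ and $k\ge0$ it follows that
$$c_k-c_{k+1}\ge\frac{I_{\nu+1}}z\Big(\nu-\frac{2(n+1)}{\nu+2}\Big)>0 .\tag{4.2}$$

Next, the $j$-th partial sum of $0-1+2-3+\cdots$ is at most $(j-1)/2$. Summation by parts bounds the partial sums of $\sum_{j\ge1}(-1)^{j-1}(j-1)I_{n+j}$ from above by $\frac12\sum_{\nu\ge n+2}I_\nu$. Using $\sum_{\nu\ge n+2}2\nu I_\nu/z=I_{n+1}+I_{n+2}$, we obtain
$$c_{-1}-c_1-\frac{2(n+1)}zc_0=\frac2z\sum_{j\ge0}(j-1)f_jI_{n+j}\le\frac2z\Big(\frac{I_{n+1}+I_{n+2}}2-I_n\Big)<0 .\tag{4.3}$$

By (4.2) and (4.3), the map
$$a_k\mapsto\frac{c_k}{c_1}\max\Big(0,\frac{c_{-1}-c_1}{c_0}\Big)$$
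preserves the set (4.1). In the product topology this set is compact and convex, and the map is continuous. The Schauder–Tychonoff theorem gives a fixed point. It is not $a=0$, where $c_{-1}>c_1$, so it solves (1.4).

For any such solution $\Gamma$ is finite and positive. Insert (1.4) in $M_p=\sum_kf_kc_{k+p}$. The alternating sums cancel in $M_{-1}+M_1=2c_{-1}$, and (4.2) gives $c_1\le M_1\le c_1+a_1c_2$. Therefore
$$M_{-1}-M_1\ge2(c_{-1}-c_1-a_1c_2)=2a_1(c_0-c_2)>0 .$$

Now let $J\to\infty$ at fixed $x_0$. The ratios $I_{n+k}/I_n$ tend to $x_0^{-k}$ and are dominated by $\rho_n^{-k}$. The right side of (1.4) tends to $(x_0-1/x_0)(-x_0)^{1-k}$, independently of $f$, and its derivative is $O(1/J)$ in the supremum norm. The solution is therefore unique for large $J$, and each iteration gains one order in $1/J$. The formal series of section 3 satisfies the same iteration, so it is the asymptotic expansion of (1.3), as claimed.

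At weak coupling and fixed $n$ we have $a_1=O(1/z)$ and $a_2=O(1)$, so only $f_0$ and $f_1$ contribute at leading order. The first equation in (1.4) becomes $f_1^2I_{n+1}=I_{n-1}$, whence
$$f_1=2\varphi/z,\qquad\varphi=\sqrt{n(n+1)} .$$
Equation (1.3) then gives the one-loop slope to all orders in $1/J$:
$$\Gamma=\frac{\lambda m^2}{2J(J+1)}\left[\frac{J-2}{J-1}+\frac3{\sqrt{(J-1)(J-2)}}\right]+O(\lambda^2).\tag{4.4}$$

This also improves (1.1) for arbitrary $B$. Section 2 applies with the dressing phase omitted, and its order $\lambda$ terms are then those of the one-loop chain. So (1.2) holds at one loop, and $P_2$ has three coefficients. They are fixed by (1.1), by (4.4), and by the two-impurity result $\gamma=\frac{\lambda}{\pi^2}\sin^2\frac{\pi m}{J-1}$ at $B=1$ [17]. We find
$$\gamma=\frac{\lambda m^2B}{J^2}\left[1+\frac{B+1}J+\frac1{J^2}\Big(\frac52+\Big(\frac12-\frac{\pi^2m^2}3\Big)B\Big)+O(J^{-3})\right].\tag{4.5}$$
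The $1/J$ term is overdetermined by these three conditions and satisfies all of them.

## 5 String Side

To compare with string theory we expand $\Gamma$ at large $z$. Put $x=e^\theta$, and let $\langle\cdot\rangle_p$ be the normalized contour average with weight $F^pe^{z\cosh\theta-n\theta}d\theta$. Summing (1.4) over $k$ gives
$$F\propto1-TU(\theta),\qquad U(\theta)=\Big\langle\tanh\frac{\theta+\theta'}2\Big\rangle_1,\qquad T=\frac{\langle\sinh\theta\rangle_1}{\langle\cosh\theta\rangle_1},\tag{5.1}$$
where the average in $U$ is over $\theta'$. Equation (3.7) and an integration by parts give
$$1+\Gamma=\frac{\langle\cosh\theta\rangle_2}{\langle\sinh\theta\rangle_2},\qquad z\langle\sinh\theta\rangle_p=n+p\kappa_p,\qquad\kappa_p=\Big\langle\frac{TU'}{1-TU}\Big\rangle_p .\tag{5.2}$$

First take $n$ large at fixed $\lambda'=z^2/n^2$, and let $\omega=\sqrt{1+\lambda'}$. The saddle point has $\tanh\theta=1/\omega$, so $T=U=1/\omega$ and $\kappa_2=1/2\omega$. To first order, the factor $F^2$ only replaces $n$ by $\nu=n+1/\omega$. Thus
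$$1+\Gamma=\frac{zI_\nu'}{\nu I_\nu}+O(n^{-2})=\omega-\frac{3\lambda'}{2n\omega^2}+O(n^{-2}).\tag{5.3}$$

The classical Hamiltonian of [3] is $E^2=\cosh^2\rho\,(\pi_\rho^2+J^2+z^2\sinh^2\rho)$. With $\sinh\rho=\tan\beta$ and $\Omega^2=J^2+z^2$ it becomes
$$E^2=J^2+\pi_\beta^2+\Omega^2\tan^2\beta+z^2\tan^4\beta .$$
In terms of the action variable $N=2B$, the second and third terms sum to $2\Omega N+N^2$. The last has average $3z^2N^2/2\Omega^2$ at leading order. Hence
$$E^2=J^2+2\Omega N+\Big(1+\frac{3z^2}{2\Omega^2}\Big)N^2+O(N^3).\tag{5.4}$$
By (1.2), the slope and the classical energy determine the whole $1/J$ correction:
$$\Delta-J=\omega N+\frac{\lambda'}n\left[-\frac{3N}{2\omega^2}+\Big(\frac3{4\omega^2}-\frac12\Big)N^2\right]+O(n^{-2}).\tag{5.5}$$
At $N=2$ the $\omega$-dependent terms in the bracket cancel, leaving $2\omega-2\lambda'/n$. This is the two-impurity energy found by quantizing the string near the plane wave [18], for all $\lambda'$.

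Next take $z$ large at fixed $n$. By (4.1), $T=O(1/z)$, so (5.1) can be iterated around $\theta=0$. To the accuracy needed,
$$\langle\theta\rangle_p=\frac nz,\qquad\langle\theta^2\rangle_p=-\frac1z+\frac{n^2-1/2}{z^2},\qquad\langle\theta^4\rangle_p=\frac3{z^2}.$$
These give $\langle U'\rangle_p=\frac12+\frac1{4z}+(\frac38-\frac{n^2}2)z^{-2}$ and $T\langle UU'\rangle_p=n^2/2z^2$. Through order $z^{-3}$ we then have $\kappa_1=\kappa_2=\kappa$, with
$$\kappa=\frac T2\Big(1+\frac1{2z}+\frac3{4z^2}\Big),\qquad\langle\cosh\theta\rangle_p=1-\frac1{2z}+\Big(\frac{(n+p\kappa)^2}2-\frac18\Big)\Big(\frac1{z^2}+\frac1{z^3}\Big).$$
The second formula is the expansion of $I_\nu'/I_\nu$ at $\nu=n+p\kappa$. The curvature of $\log F$ first affects it at order $z^{-4}$. Since $T=(n+\kappa)/z\langle\cosh\theta\rangle_1$, we obtain
$$\frac\kappa n=\frac1{2z}+\frac3{4z^2}+\frac{21-4n^2}{16z^3}+\dots,$$
and therefore
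$$2n(1+\Gamma)=2z-3+\frac{n^2-\frac14}z+\frac{3(n^2-\frac14)}{z^2}+O(z^{-3}).\tag{5.6}$$

Equation (5.6) is the term linear in $N$ in $(\Delta-2)^2-n^2$. To apply it to short strings we make the usual assumption [16] that each order in $1/\sqrt\lambda$ of this quantity is a polynomial in $N$, which can be read off semiclassically. Taking the $N^2$ term from (5.4), we get for $m=1$
$$(\Delta-2)^2-n^2=4B\sqrt\lambda+10B^2-6B+\frac{2Bn^2+O(n^0)}{\sqrt\lambda}+\dots\tag{5.7}$$

For $B=1,2,3$ the constant term is $4,28,72$. These are twice the subleading Casimir coefficients $j_1=2,14,36$ obtained from the numerical quantum spectral curve for scalar states at the first three mass levels [9, 10]. The level-two solution $28+4n^2/\sqrt\lambda$ of [11] also agrees with (5.7). We use these known energies only as checks. The coefficient $-\frac14$ of $1/z$ in (5.6) is the value conjectured in [16] to be universal on the leading Regge trajectory. Here it is derived for a different family.

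## 6 Conserved Charges

The local charges are
$$Q_p=\frac i{p-1}\sum_k\left[(x_k^+)^{1-p}-(x_k^-)^{1-p}\right],\qquad\gamma=2gQ_2 .$$
They are generated by $r(x)$, so section 2 shows that they too are polynomial in $B$ at each order. The odd charges vanish by parity. For even $p$ we have $Q_p=2\hbar B\langle\xi'\xi^{-p}\rangle$, and (3.1) gives
$$Q_p=\frac{2B}g\,\frac{M_{p-1}}{M_{-1}-M_1}+O(B^2).\tag{6.1}$$
At leading order in the coupling this is
$$Q_p=\frac Bg\Big(\frac z2\Big)^p\frac{n!}{(n+p-1)!\,(n+\varphi)}\left[1+\frac{2\varphi}{n+p}+\frac{\varphi^2}{(n+p)(n+p+1)}\right]+O(B^2).\tag{6.2}$$
For large $J$ it tends to $(2B/g)(z/2J)^p$. The generating function then has simple poles at $u=\pm J/2\pi m$, in agreement with the term linear in the filling of the resolvent in [3].

## 7 Conclusions

We solved the nested asymptotic Bethe equations for the pulsating string as a series in $1/J$ whose coefficients are polynomials in the oscillator number. The linear terms sum to (1.3). This one function reproduces the linear term of (1.1) at weak coupling, the near plane-wave spectrum at large $J$, and the short-string data at strong coupling.

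The analytic continuation found in [3] extends to all orders in $1/J$. At one loop, the substitution $J\to-L$ turns the Bethe equations of the $SO(4,2)$ chain into those of the $SO(6)$ chain of length $L$ [19]. Applied to the series of (4.4), it gives the slope of the string pulsating on $S^5$ [2]:
$$\gamma=\frac{\lambda m^2B}{L(L-1)}\left[\frac{L+2}{L+1}-\frac3{\sqrt{(L+1)(L+2)}}\right]+O(B^2).\tag{7.1}$$

Two questions are left open. Our derivation uses the asymptotic Bethe ansatz and so omits wrapping corrections. These are absent from the $sl(2)$ slope [15], and the checks of section 5 suggest that they are absent here too, but we have not shown this. Also, we proved that (1.4) has a solution at every coupling, but proved its uniqueness only for large $J$. The expansions (4.4), (5.3) and (5.6) hold for every solution obeying (4.1).
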